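# Intersections of maximal submonoids: all ranks, and the exact length in rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castiglione, Fici and Restivo proved that the intersection of two distinct 2-maximal submonoids of a free monoid is generated by at most one word $z$, so that every set of rank 2 has a unique primitive root. Castiglione and Holub described the intersections of 3-maximal submonoids. We extend these results to every rank. We also determine $|z|$ exactly, which proves both conjectures of Castiglione, Fici and Restivo with optimal constants. Our counting argument extends to free groups, where it proves Soroko's conjecture on the ranks of joins and intersections.

## 1. Introduction

Let $A$ be a finite alphabet. The *rank* $r(S)$ of $S\subseteq A^*$ is the least size of a set $Y$ with $S\subseteq Y^*$. For a finite set $X$, put $\|X\|=\sum_{x\in X}|x|$.

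Following [CFR], a finite set $X\subseteq A^+$ is *primitive* if $X\subseteq Y^*$ and $|Y|\le |X|$ imply $Y=X$. The monoid $X^*$ is then called *$|X|$-maximal*. A primitive set is a bifix code [CFR]. A *primitive root* of $S$ is a primitive set $X$ with $S\subseteq X^*$. A *bi-root* of a word $w$ is a two-element primitive set $X$ with $w\in X^*$, and its *size* is $\|X\|$.

### Previous results

Let $X\ne U$ be primitive sets with $k$ elements each, and let $M=X^*\cap U^*$.

* **$k=2$.** Castiglione, Fici and Restivo [CFR] proved that $M$ is trivial or equals $z^*$ for a primitive word $z$, and that $|z|<\|X\|\cdot\|U\|$. Hence a set of rank 2 has a unique two-element primitive root, and a primitive word $w$ has at most one bi-root of size less than $\sqrt{|w|}$. They conjectured that $|z|<\|X\|+\|U\|$ (Conjecture 1), and that $\sqrt{|w|}$ can be replaced by $|w|/2$ (Conjecture 2).
* **$k=3$.** Castiglione and Holub [CH] proved that $M$ is generated by at most two words or has the form $(sw^*t)^*$.
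* **$k\ge4$.** Examples in [CFR, CH] show that $M$ may need more than $k-1$ generators.

To my knowledge, both conjectures were open, and no analogue of these theorems was known for $k\geq4$.

### New results

Since $M$ can be infinitely generated, we measure it by two other invariants.

* The *group rank* $\operatorname{gr}(S)$ is the least rank of a subgroup of the free group $F(A)$ that contains $S$. Clearly $\operatorname{gr}(S)\le r(S)$.
* The *cyclomatic number* $\rho(M)$ is $\#\text{edges}-\#\text{states}+1$ for the minimal deterministic automaton of $M$, taken without a sink state.

**Theorem 1.** *Let $X,U\subseteq A^+$ be finite and nonempty. Put $M=X^*\cap U^*$ and $d=|X|+|U|-r(X\cup U)$.*

*(a) We have $\operatorname{gr}(M)\le d$.*

*(b) If $X$ and $U$ are prefix codes, then $\rho(M)\le\lfloor d^2/4\rfloor+1$.*

*In particular, the intersection $M$ of two distinct $k$-maximal submonoids satisfies*
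$$\operatorname{gr}(M)\le k-1,\qquad \rho(M)\le\left\lfloor (k-1)^2/4\right\rfloor+1 .$$

The last statement follows because distinct primitive $k$-element sets have $r(X\cup U)\ge k+1$.

The sets of letters $\{a_1,\dots,a_{k-1},b\}$ and $\{a_1,\dots,a_{k-1},c\}$ give $\operatorname{gr}(M)=\rho(M)=k-1$. So the first bound is sharp for every $k$, and the second is sharp for $k=2,3,4$.

For $k=2$ and $k=3$, part (b) gives the forms of $M$ found in [CFR] and [CH]. For $k=4$ it shows that a finitely generated intersection has at most four generators, which is also sharp (Section 4).

**Corollary 2.** *If $\operatorname{gr}(S)=r(S)=k\geq 1$, then $S$ has exactly one primitive root $X$ with $k$ elements. Moreover, $X\subseteq U^*$ for every primitive root $U$ of $S$, of any cardinality.*

The hypothesis always holds when $r(S)=2$, because words in a cyclic group commute and so are powers of one word. Thus Corollary 2 contains the uniqueness theorem of [CFR]. In higher rank, the hypothesis holds for example when the Parikh vectors of $S$ span a space of dimension $r(S)$. It cannot be dropped, as the rank 3 example in [CFR] shows.

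The *free hull* of a set of words is the smallest free submonoid containing it.

**Theorem 3.** *Let $X,U\subseteq A^+$ be finite, and let $B$ be the basis of the free hull of $X\cup U$. Suppose that $|B|\ge|X|+|U|-1$. Then every primitive word $z\in X^*\cap U^*$ satisfies*
$$|z|=\|X\|+\|U\|-\|B\|.$$

**Corollary 4.** *Both conjectures of [CFR] hold, in the following optimal forms.*

*(a) If $X\neq U$ are two-element primitive sets and $z\in X^*\cap U^*$ is primitive, then $|z|\le\|X\|+\|U\|-3$. Equality occurs for all values $\|X\|,\|U\|\ge3$.*

*(b) A primitive word of length $N$ has at most one bi-root of size at most $\lfloor N/2\rfloor+1$. For every $N\ge3$, some primitive word of length $N$ has two bi-roots of size at most $\lfloor N/2\rfloor+2$.*

Finally, we prove the analogue of Theorem 1(b) for free groups. Put
$$\mu(m,n,d)=\max\{\alpha\beta:\ \alpha,\beta\in\mathbb Z,\ 0\le\alpha\le m,\ 0\le\beta\le n,\ \alpha+\beta\le d\}.$$
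Note that $\mu(m,n,d)\le\min\{mn,\lfloor d^2/4\rfloor\}$.

**Theorem 5.** *Let $H,K$ be subgroups of a free group, of finite ranks $h,k$, with $H\cap K\ne1$. Put $d=h+k-\operatorname{rk}\langle H,K\rangle$. Then $d\geq1$ and*
$$\operatorname{rk}(H\cap K)-1\le\mu(h-1,k-1,d).$$

Earlier upper bounds for the left side include $(h-1)(k-1)$, due to Friedman [Fr] and Mineyev [Mi], and $d(d-1)/2$, due to Ivanov [Iv] and independently Dicks, following work of Kent [Ke]. Soroko [So] showed that the latter bound is not attained for $d\ge3$. He conjectured Theorem 5 and proved it for $h=2$.

### Methods and credit

Sections 3 and 4 are elementary. The pushouts and auxiliary bipartite graphs used there are adapted from work on free groups [Di, Ke, LW].

Theorem 1(a) is deduced from a form of Jaikin-Zapirain's theorem that free groups are $L^2$-subgroup rigid [JZ]. That result (Proposition 7) is not claimed as new, but we include a short direct proof. The essential edges in Section 6 are a version of Mineyev's [Mi].

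## 2. Preliminaries

Let $B$ be the basis of the free hull of $X\cup U$. We may regard $B$ as an alphabet, and $X,U$ as sets of words over $B$. We use two standard facts.

**(H1)** Every letter of $B$ is the first letter of some word of $X\cup U$, and the last letter of some word of $X\cup U$. See the proof of the defect theorem in [Lo, Chapter 1], or [CH, Section 2].

**(H2)** If $Y\subseteq B^+$ is a prefix code over $B$ and $X\cup U\subseteq Y^*$, then $Y^*=B^*$. This holds because $Y^*$ is free.

**Lemma 6.** *Let $G$ be a simple bipartite graph with parts of sizes $m$ and $n$. If every forest in $G$ has at most $d-1$ edges, then $G$ has at most $\mu(m,n,d)$ edges.*

*Proof.* We may assume that $G$ has an edge. Let the components containing edges have parts of sizes $\alpha_j,\beta_j\ge1$. Put $\alpha=\max_j\alpha_j\le m$ and $\beta=\sum_j\beta_j\le n$. Then $G$ has at most $\alpha\beta$ edges, and
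$$\alpha+\beta\le1+\sum_j(\alpha_j+\beta_j-1)\le d.\qquad\square$$

## 3. The exact length

### Proof of Theorem 3

We work over the alphabet $B$. Write $z=b_0b_1\cdots b_{n-1}$ with $b_i\in B$, and read indices modulo $n$. This word is primitive over $B$ as well. Fix a factorization of $z$ over $X$ and one over $U$.

By (H1), the first-letter map from the disjoint union $X\sqcup U$ to $B$ is onto. It sends the first factors of both factorizations to $b_0$. Since $|B|\ge|X|+|U|-1$, no other two words have the same image. The same argument applies to last letters.

Consider the flower automata of $X$ and of $U$. Each has a *base* state and, for each of its words, a closed path at the base spelling that word. These paths are disjoint away from the base. By the previous paragraph:

* both automata are deterministic and co-deterministic;
* $b_0$ is the only letter that can be read from both bases.

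The word $z$ labels a closed path at each base. Let $p_i$ and $q_i$ be the states reached in the two automata after $i$ letters.

Define a bipartite multigraph $\Gamma$ whose vertices are all the states of the two automata. For each $i\in\mathbb Z/n$, it has an edge $e_i$ of *colour* $b_i$ joining $p_i$ to $q_i$. Only one letter can be read from a non-base state, so

$$\text{all edges of $\Gamma$ at a non-base vertex have the same colour.}\tag{1}$$

**Step 1: $\Gamma$ is a forest.** We count two parallel edges as a cycle.

Every cycle is monochromatic. If it contains at most one base, this follows from (1). If it contains both, they divide it into two monochromatic arcs. The colour of each arc can be read from both bases, so it is $b_0$.

If $b_i=b_j$, then determinism and co-determinism give
$$p_i=p_j\iff p_{i+1}=p_{j+1},\qquad q_i=q_j\iff q_{i+1}=q_{j+1}.$$
So the shift $e_i\mapsto e_{i+1}$ takes a monochromatic cycle to a cycle, which is again monochromatic.

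Suppose that $e_i\ne e_j$ lie on a cycle. By induction, $b_{i+t}=b_{j+t}$ for all $t\geq 0$. This contradicts the primitivity of $z$.

**Step 2: $\Gamma$ is connected.** Let $\Gamma_0$ be the component containing $e_0$, and hence both bases. For $b\in B$, let $T_b$ be the subgraph consisting of the vertices of $\Gamma_0$ from which $b$ can be read, together with the edges of $\Gamma_0$ of colour $b$. By (H1), $T_b$ contains a base.

The graph $T_b$ is connected. Indeed, by (1), a shortest path in $\Gamma$ from a vertex of $T_b$ to the set of bases lies in $T_b$. If both bases lie in $T_b$, then $b=b_0$ and $e_0$ joins them.

Shifting the edges of $T_b$ shows that the states reached from its vertices by reading $b$ all lie in one component of $\Gamma$. If that component is not $\Gamma_0$, it contains no base. Then all its vertices have the same outgoing letter, and their successors again lie in one component. We continue until $\Gamma_0$ is reached. This must happen, because every path in a flower automaton returns to the base.

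We obtain a word $y_b$, beginning with $b$, with the following property. In either automaton, a path that starts in $\Gamma_0$ with the letter $b$ and stops at its next visit to $\Gamma_0$ has label $y_b$.

It follows that $X\cup U\subseteq\{y_b:b\in B\}^*$. The words $y_b$ have distinct first letters, so they form a prefix code. By (H2), $y_b=b$ for every $b$. Thus every transition starting in $\Gamma_0$ ends in $\Gamma_0$, and $\Gamma_0=\Gamma$.

**Step 3: counting.** Write $|w|_b$ for the number of occurrences of $b$ in $w\in B^*$. By Steps 1 and 2, $T_b$ is a tree with $|z|_b$ edges. By determinism, it has one vertex for each $b$-transition of the two automata. Hence
$$|z|_b=\sum_{x\in X}|x|_b+\sum_{u\in U}|u|_b-1\qquad(b\in B).$$
Multiply by the length of $b$ over $A$ and sum over $b\in B$. $\square$

### Proof of Corollary 4

For distinct two-element primitive sets, $|B|\ge r(X\cup U)\ge3$. So Theorem 3 applies, and $\|B\|\ge3$. This gives the inequality in (a). It also shows that the sizes of two distinct bi-roots of a primitive word of length $N$ sum to at least $N+3$. This gives the uniqueness in (b).

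For sharpness, let $m,n\ge1$ and take
$$X=\{a,\ bc^m\},\qquad U=\{a^nb,\ c\},\qquad z=a^nbc^m .$$
If $X\subseteq Y^*$ and $|Y|\le2$, then $a\in Y$, and the primitive word $bc^m$ is a power of the other element of $Y$. So $Y=X$, and $X$ is primitive. The same argument applies to $U$.

The word $z$ is primitive, lies in $X^*\cap U^*$, and has length $(m+2)+(n+2)-3$. This proves sharpness in (a). For (b), take $m=\lfloor N/2\rfloor$ and $n=\lfloor(N-1)/2\rfloor$. $\square$

## 4. The cyclomatic number

### Proof of Theorem 1(b)

We may assume that $M\ne\{\varepsilon\}$.

Let $\mathcal A_X$ be the automaton whose states are the proper prefixes of words of $X$, with base $\varepsilon$. It has an edge labelled $a$ from $p$ to $pa$ when $pa$ is a state, and from $p$ to $\varepsilon$ when $pa\in X$. It is deterministic and accepts $X^*$, with the base as initial and only final state. The base has $|X|$ incoming edges, and every other state has exactly one. Define $\mathcal A_U$ in the same way.

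Let $P$ be the part of $\mathcal A_X\times\mathcal A_U$ lying on closed paths through $(\varepsilon,\varepsilon)$. It accepts $M$, and each of its states has an incoming and an outgoing edge. The canonical map from $P$ onto the minimal automaton of $M$ preserves out-degrees. Therefore
$$\rho(M)-1\le\sum_{s\in V(P)}(\operatorname{outdeg}s-1).\tag{2}$$

**Step 1: the pushout.** Form a labelled directed graph $T$ from $\mathcal A_X\sqcup\mathcal A_U$ by identifying the two projections of each state of $P$, and the two projections of each edge of $P$. The two bases become one vertex $o$.

Every vertex $v\ne o$ has exactly one incoming edge. Indeed, let $(p,q)$ be a state of $P$ lying over $v$. Then $p$ and $q$ each have a unique incoming edge, and an edge of $P$ entering $(p,q)$ identifies these two edges. Any two states in the class $v$ are linked by a chain of such pairs.

So a first-return path at $o$ is determined by its last edge. The number of these paths is at most $\operatorname{indeg}o=|E(T)|-|V(T)|+1$. Their labels generate a monoid containing $X\cup U$. Hence
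$$r(X\cup U)-1\le|E(T)|-|V(T)|.$$

For a state $p$ of either automaton, let $[p,a]\in E(T)$ be the image of its outgoing edge labelled $a$, when that edge exists. Let $W\subseteq\mathbb Q^{E(T)}$ be spanned by all differences $[p,a]-[p,b]$.

Every state $(p,q)$ of $P$ has an outgoing edge, so $[p,a]=[q,a]$ for some $a$. Consequently all edges leaving a given vertex of $T$ are congruent modulo $W$. Thus $W$ has codimension at most $|V(T)|$, and
$$\dim W\ge r(X\cup U)-1.\tag{3}$$

**Step 2: a bipartite graph.** Order the alphabet. Call an edge of a deterministic automaton *surplus* if an edge with a smaller label leaves the same state. The automata $\mathcal A_X$ and $\mathcal A_U$ have $|X|-1$ and $|U|-1$ surplus edges. The number of surplus edges of $P$ is the right side of (2).

A surplus edge of $P$ projects to a surplus edge in each factor, and is determined by these two projections. So the surplus edges of $P$ are the edges of a simple bipartite graph $G$, whose vertices are the surplus edges of $\mathcal A_X$ and $\mathcal A_U$. All vertices in a component of $G$ have the same label.

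We claim that $G$ has at least $\dim W$ components. Let $W_{\le a}$ and $W_{<a}$ be spanned by the differences in which both letters are at most $a$, respectively less than $a$.

For a surplus edge with origin $p$ and label $a$, choose a letter $b<a$ that can be read from $p$. Let $v(p,a)$ be the class of $[p,a]-[p,b]$ in $W_{\le a}/W_{<a}$. This class does not depend on $b$, and these classes span the quotient.

Suppose that the $a$-edge leaving $(p,q)$ is surplus in $P$. Then some $b<a$ can also be read from $(p,q)$. So $[p,a]=[q,a]$ and $[p,b]=[q,b]$, which gives $v(p,a)=v(q,a)$.

Thus $\dim(W_{\le a}/W_{<a})$ is at most the number of components of $G$ with label $a$. Summing over $a$ proves the claim.

By the claim and (3), every forest in $G$ has at most
$$(|X|+|U|-2)-(r(X\cup U)-1)=d-1$$
edges. Lemma 6 and (2) now give
$$\rho(M)-1\le\mu(|X|-1,|U|-1,d)\le\lfloor d^2/4\rfloor.\qquad\square$$

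### Sharpness for prefix codes

Let $X_n=\{a^n\}\cup\{a^ib:0\le i<n\}$. A word over $\{a,b\}$ lies in $X_n^*$ exactly when its longest suffix in $a^*$ has length divisible by $n$. So $\rho(X_n^*)=n+1$, and $X_n^*\cap X_{n+1}^*=X_{n(n+1)}^*$. For this pair $d=2n+1$, and equality holds in Theorem 1(b).

### Consequences for $k\le4$

Let $M$ be the intersection of two distinct $k$-maximal submonoids. Its minimal automaton is strongly connected, and the initial state is the only final state. The generators of $M$ are the labels of the first-return paths.

* If $k=2$, then $\rho(M)\le1$. The automaton is a point or a cycle, so $M$ has at most one generator.

* If $k=3$, then $\rho(M)\le2$. When $\rho(M)=2$, one state $q$ has two outgoing edges and all other states have one. Follow each of these two edges until the initial state or $q$ is first reached. If both paths end at the initial state, $M$ has two generators. Otherwise exactly one does, and $M$ has the form $(sw^*t)^*$. This is the theorem of [CH].

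* If $M$ is nontrivial and finitely generated, a first-return path leaves each state at most once. So the number of generators is at most $\prod_s\operatorname{outdeg}s\le2^{\rho(M)-1}$. For $k=4$ this is at most 4. The bound is attained by Holub's example in [CFR]:
$$\{a,b,cd,ce\}^*\cap\{ac,bc,da,ea\}^*=\{acda,acea,bcda,bcea\}^*.$$

## 5. The group rank and unique roots

### Chains

Let $F$ be a free group with finite basis $B$. Fix a total order on $F$ that is invariant under left and right multiplication. The formal sums $\sum_{g\in F}t_gg$ with rational coefficients and well-ordered support form a division ring $D$, by the Malcev–Neumann theorem [Ne]. All $D$-spaces below are left vector spaces.

Let $\delta:F\to D^B$ be the Fox derivative. It sends the letters of $B$ to the standard basis and satisfies
$$\delta(gh)=\delta(g)+g\delta(h),\qquad\delta(g^{-1})=-g^{-1}\delta(g).$$
Hence $\delta^{-1}(W)$ is a subgroup of $F$ for every subspace $W\subseteq D^B$.

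Let $\Gamma$ be a finite directed graph. Each edge $e$ has an origin $\iota e$, a terminus $\tau e$ and a label $\lambda(e)\in B$. We call $\Gamma$ *folded* if it is deterministic and co-deterministic.

A *chain* is an element of $D^{E(\Gamma)}$. Define $D$-linear maps from chains to $D^{V(\Gamma)}$ and to $D^B$ by
$$\partial e=\lambda(e)\,\tau e-\iota e,\qquad\pi e=\delta(\lambda(e)).$$
The elements of $Z(\Gamma)=\ker\partial$ are called *cycles*.

Walks may traverse edges backwards. A walk $\omega$ from $p$ to $q$ with label $g\in F$ defines a chain $[\omega]$, by the same rules that define $\delta$. This chain satisfies
$$\partial[\omega]=gq-p,\qquad\pi[\omega]=\delta(g).\tag{4}$$

Let $\widehat\Gamma$ be the locally finite graph with vertex set $F\times V(\Gamma)$ and edge set $F\times E(\Gamma)$, where $(g,e)$ goes from $(g,\iota e)$ to $(g\lambda(e),\tau e)$. It maps to the Cayley tree of $F$: the edge $(g,e)$ lies over the tree edge $(g,\lambda(e))$ from $g$ to $g\lambda(e)$.

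A chain $c=\sum c(g,e)\,ge$ is a rational-valued function on the edges of $\widehat\Gamma$. In these terms, $\partial c$ is its ordinary boundary, and $\pi c$ is obtained by summing its values over each tree edge.

Subsets of well-ordered sets are well-ordered. So the pointwise product of a chain with any rational-valued function is again a chain. If the function is constant on each component of $\widehat\Gamma$, this operation sends cycles to cycles.

**Proposition 7** (a form of the theorem of [JZ]). *For every subspace $W\subseteq D^B$, the group $L=\delta^{-1}(W)$ has rank at most $\dim_D W$.*

*Proof.* The Schreier graph of $L$ has the cosets $Lg$ as vertices, and an edge labelled $b$ from $Lg$ to $Lgb$. Its fundamental group is $L$. It therefore suffices to show that
$$|E(Q)|-|V(Q)|+1\le\dim W$$
for every finite connected subgraph $Q$ containing the vertex $o=L$.

Put $\varphi(Lg)=g^{-1}\delta(g)+W\in D^B/W$. The identity
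$$\delta(hg^{-1})=h\bigl(h^{-1}\delta(h)-g^{-1}\delta(g)\bigr)$$
shows that $\varphi$ is well defined and injective on vertices. Extend it linearly to $D^{V(Q)}$. Since $b\varphi(Lgb)-\varphi(Lg)=\delta(b)+W$, every chain $c$ satisfies
$$\varphi(\partial c)=\pi c+W.\tag{5}$$
The same identity for an edge shows that
$$\Phi(g,p)=g\varphi(p)-\delta(g)\in D^B/W$$
is constant on each component of $\widehat Q$.

*Claim: $N=\ker\partial\cap\ker\pi$ is zero.*

Let $c\in N$, and fix a tree edge $(g,b)$. The sums below run over the edges $e$ of $Q$ labelled $b$.

Delete $(g,b)$ from the tree, and let $c'$ be the restriction of $c$ to the edges lying over the half containing $g$. Then
$$\pi c'=0,\qquad\partial c'=\sum_e c(g,e)\,g\,\iota e .$$
By (5), $\sum_e c(g,e)\,g\varphi(\iota e)=0$. Also $\sum_e c(g,e)=0$, because $\pi c=0$. Hence
$$\sum_e c(g,e)\,\Phi(g,\iota e)=0 .$$

This holds over every tree edge. So for any $\mathbb Q$-linear map $\ell:D^B/W\to\mathbb Q$, the pointwise product $(\ell\circ\Phi)\,c$ again lies in $N$. Iterating gives
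$$\sum_e c(g,e)\,\ell\bigl(\Phi(g,\iota e)\bigr)^j=0\qquad(j=0,1,2,\dots).$$

Distinct edges labelled $b$ have distinct origins, so the finitely many vectors $\Phi(g,\iota e)$ are distinct. Choose $\ell$ to take distinct values on them. By the Vandermonde determinant, all the coefficients $c(g,e)$ vanish. This proves the claim.

Now let $C=\partial^{-1}(Do)$. It has dimension at least $|E(Q)|-|V(Q)|+1$. Since $\varphi(o)=0$, equation (5) gives $\pi(C)\subseteq W$.

It remains to show that $\pi$ is injective on $C$. The linear map $D^B\to D$ with $\delta(b)\mapsto b-1$ sends $\pi c$ to the sum of the coordinates of $\partial c$. So if $c\in C$ and $\pi c=0$, then $\partial c=0$. The claim then gives $c=0$. $\square$

### Proof of Theorem 1(a)

Let $B$ be the basis of the free hull of $X\cup U$, so that $|B|\ge r(X\cup U)$. Let $F$ be the free group on the alphabet $B$, and let $J$ be its subgroup generated by $X\cup U$.

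If $s,t\in B^*$ and $s,st\in J$, then $t\in J$. So the monoid $J\cap B^*$ is generated by a prefix code. By (H2) it equals $B^*$, and therefore $J=F$.

Let $W_X$ and $W_U$ be the $D$-spans of $\delta(X)$ and $\delta(U)$. The subgroup $\delta^{-1}(W_X+W_U)$ contains $X\cup U$, so it is $F$. Thus $W_X+W_U=D^B$, and
$$\dim(W_X\cap W_U)\le|X|+|U|-|B|\le d .$$

The group $\delta^{-1}(W_X\cap W_U)$ contains $M$, and it has rank at most $d$ by Proposition 7. Its image under the natural homomorphism $F\to F(A)$ has the same two properties. $\square$

### Proof of Corollary 2

Choose $X_0$ with $|X_0|=k$ and $S\subseteq X_0^*$. Any set $Y$ with $|Y|\le k$ and $X_0\subseteq Y^*$ has exactly $k$ elements, and none can be omitted, since $r(S)=k$. So $Y$ is the minimal generating set of $Y^*$, and it consists of factors of words of $X_0$. There are finitely many such sets. One that generates a maximal monoid among them is a $k$-element primitive root $X$ of $S$.

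Let $U$ be any primitive root of $S$. By Theorem 1(a),
$$k=\operatorname{gr}(S)\le\operatorname{gr}(X^*\cap U^*)\le k+|U|-r(X\cup U).$$
So $X\cup U\subseteq Y^*$ for some $Y$ with $|Y|\le|U|$. Since $U$ is primitive, $Y=U$, and hence $X\subseteq U^*$. If $|U|=k$, the primitivity of $X$ gives $U=X$. $\square$

## 6. Free groups

We follow Step 2 of Section 4, with a substitute for surplus edges. Keep the notation of Section 5. Order $B$, and order the tree edges $(g,b)\in F\times B$ lexicographically.

For a nonzero chain $c$, let $(g,b)$ be the least tree edge over which $c$ is not identically zero. Call it the *leading position* of $c$, and define the *leading vector*
$$\operatorname{in}(c)=\sum_{\lambda(e)=b}c(g,e)\,e\in\mathbb Q^{E(\Gamma)}.$$

**Lemma 8.** *Chains whose leading vectors are linearly independent over $\mathbb Q$ are linearly independent over $D$.*

*Proof.* Suppose that $t\in D\setminus\{0\}$ has least term $t_ff$, and that $c$ has leading position $(g,b)$. By bi-invariance of the order, $tc$ has leading position $(fg,b)$ and leading vector $t_f\operatorname{in}(c)$.

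In a nontrivial combination $\sum t_ic_i$, take the least leading position of a nonzero summand. Over this position, the sum is a nontrivial rational combination of the vectors $\operatorname{in}(c_i)$. So it is nonzero. $\square$

If $\Gamma$ is folded, the map from $\widehat\Gamma$ to the Cayley tree is locally injective, and hence injective on each component. Call an edge $e$ of $\Gamma$ *essential* if $e=\operatorname{in}(c)$ for some cycle $c$ supported on one component of $\widehat\Gamma$.

**Lemma 9.** *Let $\Gamma$ be finite, connected and folded, with fundamental group of rank $n\ge1$. Then $\dim Z(\Gamma)=n-1$, and $\Gamma$ has exactly $n-1$ essential edges.*

*Proof.* At every vertex $p$ there is a closed walk with label $w\ne1$. By (4), the image of $\partial$ contains $(w-1)p$, and hence $p$. So $\partial$ is onto, and
$$\dim Z(\Gamma)=|E(\Gamma)|-|V(\Gamma)|=n-1.$$

By Lemma 8 there are at most $n-1$ essential edges. If there were fewer, some nonzero cycle $c$ would have zero coordinate at every essential edge.

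Choose $(g,e)$ over the leading position of $c$ with $c(g,e)\ne0$. Restrict $c$ to the component of $\widehat\Gamma$ containing $(g,e)$. Since this component embeds in the tree, the resulting cycle has leading vector $c(g,e)\,e$. So $e$ is essential, a contradiction. $\square$

### Proof of Theorem 5

We may take $F=\langle H,K\rangle$, so that $|B|=h+k-d$.

Let $\Gamma_H$ and $\Gamma_K$ be the Stallings graphs of $H$ and $K$. Let $P$ be the component of their product that contains the pair of base vertices. These graphs are finite, connected and folded, and their fundamental groups are $H$, $K$ and $H\cap K$ [St].

Put $Z=Z(\Gamma_H\sqcup\Gamma_K)$. By Lemma 9, $\dim Z=h+k-2$.

Fix $w\in H\cap K$ with $w\ne1$. For $x\in H$, let $\omega_x$ be a closed walk with label $x$ at the base of $\Gamma_H$. By (4),
$$[\omega_x]-(x-1)(w-1)^{-1}[\omega_w]$$
is a cycle. Hence $\pi(Z)+D\delta(w)$ contains $\delta(H)$. In the same way it contains $\delta(K)$.

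Since $H$ and $K$ generate $F$, this space is $D^B$. So $\dim\pi(Z)\ge|B|-1$, and
$$\dim(Z\cap\ker\pi)\le(h+k-2)-(|B|-1)=d-1.\tag{6}$$
In particular, $d\geq1$.

Let $e=(e_H,e_K)$ be an essential edge of $P$. Choose a cycle $c$, supported on one component of $\widehat P$, with $\operatorname{in}(c)=e$. Its projections $c_H$ and $c_K$ are cycles, each supported on one component.

The chain $c$ has at most one nonzero coefficient over each tree edge, so nothing cancels under projection. Thus $c_H$ and $c_K$ have the same leading position as $c$, and their leading vectors are $e_H$ and $e_K$. It follows that $e_H$ and $e_K$ are essential, and that
$$c_H-c_K\in Z\cap\ker\pi,\qquad\operatorname{in}(c_H-c_K)=e_H-e_K.\tag{7}$$

The essential edges of $P$ are therefore the edges of a simple bipartite graph $G$, whose vertices are the essential edges of $\Gamma_H$ and $\Gamma_K$. By Lemma 9, its parts have sizes $h-1$ and $k-1$, and it has $\operatorname{rk}(H\cap K)-1$ edges.

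As $e$ ranges over a forest in $G$, the vectors $e_H-e_K$ are linearly independent over $\mathbb Q$. By (6), (7) and Lemma 8, the forest has at most $d-1$ edges. Lemma 6 completes the proof. $\square$

### Soroko's conjecture

Let $2\le h\le k$ and $1\le d\le h+k-2$. Then
$$\mu(h-1,k-1,d)=\begin{cases}\lfloor d^2/4\rfloor,&d\le2(h-1),\\ (h-1)(d-h+1),&d\ge2(h-1).\end{cases}$$

Soroko [So, Theorem 1.1] showed that, for these $h,k,d$, every value of $\operatorname{rk}(H\cap K)$ from $0$ to $\mu(h-1,k-1,d)+1$ occurs. His conjecture states that no other value occurs, and that $H\cap K=1$ when $d=0$. Theorem 5 proves this, and his examples show that Theorem 5 is sharp.

In particular, if $\operatorname{rk}(H\cap K)-1=(h-1)(k-1)>0$, then $d\ge h+k-2$, so $\langle H,K\rangle$ has rank 2. This answers the question of Ivanov quoted in [So].

## 7. A remaining question

For distinct $k$-maximal submonoids with $k\ge5$, we have not determined the largest possible value of $\rho(M)$. It lies between $k-1$ and $\lfloor(k-1)^2/4\rfloor+1$. The prefix codes $X_n$ of Section 4 are not primitive for $n\geq2$, so they do not settle this.
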